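# The computational threshold of the ferromagnetic Potts model on graphs generated by short cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider graphs whose cycle space is generated by cycles of length at most $\ell$. The known low-temperature algorithms for the $q$-state Potts model on this class need an edge weight $w$ of order $q\ell s$ or $q\ell\sqrt s$, where $s$ bounds the number of generators through an edge. We remove the dependence on $s$ and determine the correct dependence on $q$ and $\ell$. For
$$w>w_0(q,\ell):=\frac{q-1}{q^{1/(\ell-1)}-1},$$
there is a deterministic FPTAS, and the random-cluster Glauber dynamics started from the full edge set converges in polynomial time. For $1<w\le(1-o(1))\,w_0$, approximation is #BIS-hard; here $o(1)\to0$ as $q\to\infty$, uniformly in $\ell$. We also give an exact sampler, running in linear time for bounded $s$, in a range of $w$ that does not depend on $s$.

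## 1. Introduction

Let $G=(V,E)$ be a multigraph with $n$ vertices and $m$ edges. For real $q,w>1$, put
$$Z(G;q,w)=\sum_{F\subseteq E}(w-1)^{|F|}q^{\operatorname{comp}(F)},$$
where $\operatorname{comp}(F)$ counts the components of $(V,F)$. The *random-cluster measure* gives $F$ probability proportional to its term. Its *Glauber dynamics* picks a uniform edge and resamples it conditionally on the others. Everything factors over components, so we assume that $G$ is connected.

For integer $q$, $Z$ is the partition function of the Potts model, in which a colouring $V\to[q]$ has weight $w^{\#\text{monochromatic edges}}$. Colouring the components of a random-cluster sample independently and uniformly gives a Potts sample [Gri06].

Orient the edges, and write $\chi_C\in\mathbb Z^E$ for the signed indicator of a cycle $C$. For $\ell\ge3$, let $\mathcal G_\ell$ be the class of graphs whose integer cycle space is generated by a set $\mathcal C$ of cycles of length at most $\ell$. Let $s\ge1$ bound the number of members of $\mathcal C$ through any edge.

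Allowing even subgraphs as generators, as in [HPR23], changes nothing, since splitting them into cycles increases neither $\ell$ nor $s$. The class $\mathcal G_3$ contains all chordal graphs, and $\mathcal G_{2r+1}$ contains all graphs of radius $r$.

### Previous results

To our knowledge, the best algorithms in this setting are the following. All parameters, including $s$, are fixed.

* Huijben, Patel and Regts [HPR23, Theorems 1(ii) and 2(ii)] treat $w>(q-1)(\ell s-1)$ with $s\ge2$. They sample within distance $\delta$ in time $O(m\log(m/\delta))$, and count in time $O(n^2m\varepsilon^{-2}\log(nm/\varepsilon))$.
* Part (i) of their theorems treats $w>1+\frac q2((d+1)\iota-2)$. Here each generator meets at most $d$ others, in at most $\iota$ edges each.
* Barvinok and Regts [BR19] give an FPTAS for $w>(q-1)\ell\sqrt s/0.46$.

The authors of [HPR23] ask whether their dependence on $s$ can be improved to $\sqrt s$. They also ask what can be said about the random-cluster Glauber dynamics.

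Other low-temperature results need different structure. They cover boxes and tori in $\mathbb Z^d$ [BCHPT20, GS23], expanders [JKP20], bounded-degree graphs with percolation and growth or tree-likeness conditions [BG23], graphs of low threshold rank [Nar26], and random regular graphs [GŠ26]. Some reach wider temperature ranges on their own classes, but none covers $\mathcal G_\ell$. On general graphs there is an FPRAS for $q=2$ [JS93], while the problem is #BIS-hard for $q>2$ [GJ12].

### New results

Throughout, $k=\ell-1$ and
$$w_0=w_0(q,\ell)=\frac{q-1}{q^{1/k}-1}=1+q^{1/k}+\dots+q^{(k-1)/k}\le\frac{k(q-1)}{\ln q}.$$

**Theorem 1 (algorithms).** Fix $\ell\ge3$ and rationals $q>1$ and $w>w_0(q,\ell)$. On $\mathcal G_\ell$, with no bound on $s$ or on the degrees:

(a) A deterministic algorithm approximates $Z(G;q,w)$ within a factor $1\pm\varepsilon$ in time $\operatorname{poly}(m/\varepsilon)$.

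(b) The random-cluster Glauber dynamics started from $F=E$ is within total variation distance $\delta$ of equilibrium after $\operatorname{poly}(m/\delta)$ steps.

**Theorem 2 (matching hardness).** For every $c\in(0,1)$ there is $q_0$ with the following property. For every integer $q\ge q_0$, every $\ell\ge3$ and every rational $w$ with $1<w\le c\,w_0(q,\ell)$, approximating $Z(G;q,w)$ on $\mathcal G_\ell$ is #BIS-hard under approximation-preserving reductions.

**Theorem 3 (fast exact sampling).** Fix integers $q\ge2$ and $\ell\ge3$, and a rational
$$w\ge\frac{2(q-1)(\ell-1)}{\max(1,\ln q)}.$$
Given $G\in\mathcal G_\ell$ and $\mathcal C$, one can sample exactly from the Potts measure in expected time $O(sm)$. There is also an FPRAS with running time $O(sm+sn^2\varepsilon^{-2})$.

Theorem 3 uses the unit-cost model of [HPR23]. It strictly improves their Theorems 1(ii) and 2(ii) for every $q,\ell,s$, in both range and running time. The range of Theorem 1 strictly contains those of Theorem 3 and [BR19]. Theorem 2 shows that $w_0$ is asymptotically optimal, including its leading constant, unless #BIS has an FPRAS.

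For example, on $\mathcal G_3$ we need only $w>1+\sqrt q$. On simply connected unions of unit cubes in $\mathbb Z^3$, the best of the three earlier bounds is $w>1+5.5q$. Ours is $w>1+q^{1/3}+q^{2/3}$, in every dimension.

Part (i) of [HPR23] allows arbitrarily long generators, so it is not entirely subsumed. However, $\ell\le d\iota$ whenever every edge of some longest generator lies in another generator. In that case Theorem 1 has the wider range for all $q\ge5$, since then $w_0\le kq/2$.

The exponents in Theorem 1 depend on $q,\ell,w$. We do not claim mixing from worst-case starts, or an exact threshold for fixed $q$.

### Methods and credit

The main tool is an exploration of the closed edges that follows linear dependencies rather than adjacency. Each round reads at most $k$ edges and gains a factor $1/q$, whatever $s$ is. It is a rank version of the idea of following violated parity checks [DKP15].

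Part (a) of Theorem 1 uses a one-sided version of Moitra's linear programming method [Moi19, CFGZZ25]. Part (b) combines a coupling proof of a Poincaré inequality [CRV11] with weak Poincaré inequalities, annealing and monotonicity [HMRW25, GŠ26]. The sampler is recursive in the style of [AJ22, CCLZ26].

The hardness proof simulates external fields by trees, as in [LLZ14]. Its main new step is a recursive gadget that turns a Potts interaction into an Ising interaction.

## 2. Exploring the closed edges

In Sections 2–4, fix $q>1$ and $w>w_0$, and put
$$y=w-1,\qquad v=\frac qy,\qquad \kappa=\frac1q\Big(\frac{1+v}{1+1/y}\Big)^k=\frac1q\Big(1+\frac{q-1}w\Big)^k .$$
The condition $w>w_0$ is exactly $\kappa<1$.

Let $M$ be the matrix over $\mathbb F_2$ whose rows are the indicators of all cycles of length at most $\ell$. It can be built in polynomial time. For $A\subseteq E$, let $\operatorname{rk}A$ be the rank of the columns indexed by $A$.

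The rows span the binary cycle space, so $\ker M$ is the cut space. The cuts contained in $A$ form a space of dimension $\operatorname{comp}(E\setminus A)-1$. Hence
$$\operatorname{comp}(E\setminus A)=1+|A|-\operatorname{rk}A .$$
For $A\subseteq U\subseteq E$, define
$$\omega(A)=v^{|A|}q^{-\operatorname{rk}A},\qquad Z_U=\sum_{A\subseteq U}\omega(A),\qquad \mu_U(A)=\frac{\omega(A)}{Z_U}.$$
Then $Z(G;q,w)=q\,y^mZ_E$, and $\mu_E$ is the law of the set $A=E\setminus F$ of closed edges.

Adding an edge multiplies $\omega$ by $1/y$ or by $v$. So for $e\in U$,
$$1+1/y\le Z_U/Z_{U-e}\le1+v,\qquad \mu_U(e\in A)\ge1/w.\tag{1}$$

Rank is submodular, so $\omega$ satisfies the FKG lattice condition. By Holley's inequality [Gri06, Chapter 2], $\mu_U$ is *monotone*: for $N\subseteq U$ and $g\in U\setminus N$, the probability $\mu_U(g\in A\mid A\cap N=T)$ is increasing in $T$.

**The exploration.** Let $e\in A\subseteq U$. We maintain a set $N$ of read edges, the set $T=A\cap N$, and a set $R$ of rows. Initially $N=\{e\}$ and $R=\emptyset$. A *round* is the following operation.

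> Take the first row $C\notin R$ such that the rows in $R\cup\{C\}$, restricted to the columns $T$, are linearly independent. Add $C$ to $R$. Read the edges of $(C\cap U)\setminus N$ one at a time, in a fixed order, adding them to $N$.

The exploration stops when no such row exists. The chosen row meets $T$, so a round reads at most $k$ edges.

**Lemma 4.**

(i) If the exploration stops at $(N,T)$, then $\omega(T'\cup A')=\omega(T')\,\omega(A')$ for all $T'\subseteq T$ and $A'\subseteq U\setminus N$.

(ii) Under $\mu_U(\cdot\mid e\in A)$, the exploration has at least $j$ rounds with probability at most $q\kappa^j$.

*Proof.* After $j$ rounds, the $j$ rows of $R$ are independent on $T$ and vanish on $U\setminus N$. Let $A'\subseteq U\setminus N$, and project the column span of $T\cup A'$ onto the coordinates in $R$. The image has dimension $j$, and the kernel contains the span of $A'$. Therefore
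$$\operatorname{rk}(T\cup A')\ge j+\operatorname{rk}A'.\tag{2}$$
When the exploration stops, $j=\operatorname{rk}T$. Then (2) says that the spans of $T$ and $A'$ intersect trivially, which gives (i).

For (ii), consider a possible state $(N,T)$ after $j$ rounds. It is reached exactly when $A\cap N=T$. By (2) and (1),
$$\mu_U(A\cap N=T)\le v^{|T|}q^{-j}\,\frac{Z_{U\setminus N}}{Z_U}\le v^{|T|}q^{-j}(1+1/y)^{-|N|}.$$
For the initial state the last expression equals $q/w$. Summing over the results of a round that reads $i\le k$ edges multiplies this expression by
$$\frac1q\Big(\frac{1+v}{1+1/y}\Big)^i\le\kappa .$$
So its sum over all states after $j$ rounds is at most $(q/w)\kappa^j$. Divide by $\mu_U(e\in A)\ge1/w$. ∎

**Lemma 5.** Fix the states of any set of edges in $U-e$. Under this conditioning, one can couple $X\sim\mu_U(\cdot\mid e\in A)$ and $Y\sim\mu_U(\cdot\mid e\notin A)$ so that
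$$X\setminus N\subseteq Y\subseteq X,$$
where $N$ is the final read set of the exploration of $X$ from $e$.

*Proof.* Reveal both configurations in the order given by the exploration of $X$. Suppose that so far $Y\cap N\subseteq X\cap N$. Let $p$ and $p'$ be the conditional probabilities that the next edge belongs to $X$ and to $Y$. Monotonicity gives $p\ge p'$, and for a fixed edge $p=p'\in\{0,1\}$. Put the edge in neither set, in $X$ only, or in both, with probabilities $1-p$, $p-p'$ and $p'$.

When the exploration stops, Lemma 4(i) shows that the two conditional laws on $U\setminus N$ agree. Use the same sample for both. ∎

## 3. Deterministic counting: proof of Theorem 1(a)

Fix $e\in U$. Let $W(N,T)$ be the total weight $\omega$ of the sets $A\subseteq U$ with $A\cap N=T$. Put
$$W_1=W(\{e\},\{e\}),\qquad W_0=W(\{e\},\emptyset),$$
so that $Z_U/Z_{U-e}=1+W_1/W_0$. We approximate $W_1/W_0$ by a linear program.

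Truncate the exploration after $J$ rounds. This gives a binary decision tree of depth at most $kJ$, with nodes $(N,T)$. Call a leaf *good* if the exploration stops there. By Lemma 4(ii),
$$\sum_{(N,T)\text{ good}}W(N,T)\ge(1-q\kappa^J)W_1.\tag{3}$$

Now form the ternary tree of triples $\nu=(N,T,T')$, where $(N,T)$ is a node and $T'\subseteq T-e$. If the next edge read is $g$, the children of $\nu$ are
$$\nu_{00}=(N+g,T,T'),\quad \nu_{10}=(N+g,T+g,T'),\quad \nu_{11}=(N+g,T+g,T'+g).$$
The program has variables $a_\nu,b_\nu\ge0$. It minimises $b_{\rm root}$ subject to $a_{\rm root}=1$ and
$$\begin{aligned}
&a_\nu=a_{\nu_{00}}=a_{\nu_{10}}+a_{\nu_{11}},\qquad b_\nu=b_{\nu_{11}}=b_{\nu_{00}}+b_{\nu_{10}}&&\text{at internal nodes},\\
&a_\nu\,\omega(T)=b_\nu\,\omega(T')&&\text{at good leaves}.
\end{aligned}$$
By Lemma 4(i), the last constraint is equivalent to $a_\nu W(N,T)=b_\nu W(N,T')$.

We claim that the optimum satisfies
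$$(1-q\kappa^J)\,W_1/W_0\le\mathrm{OPT}\le W_1/W_0.\tag{4}$$

For the upper bound, let $P_\nu$ be the probability that the coupling of Lemma 5, with no fixed edges, reaches $\nu$. Set
$$a_\nu=\frac{P_\nu W_1}{W(N,T)},\qquad b_\nu=\frac{P_\nu W_1}{W(N,T')}.$$
The coupling uses $p=W(N+g,T+g)/W(N,T)$ and $p'=W(N+g,T'+g)/W(N,T')$. Substituting these values verifies every constraint, and $b_{\rm root}=W_1/W_0$.

For the lower bound, take any feasible solution. By induction down the tree, $\sum_{T'}a_{(N,T,T')}=1$ for each node $(N,T)$. Also, the quantity $b_\nu W(N,T')$ at an internal node is the sum of the same quantity over its children. With (3), this gives
$$(1-q\kappa^J)W_1\le\sum_{\nu\text{ good}}a_\nu W(N,T)=\sum_{\nu\text{ good}}b_\nu W(N,T')\le b_{\rm root}W_0 .$$
This proves (4).

Choose $J=O(\log(m/\varepsilon))$ with $q\kappa^J\le\varepsilon/m$. The program has $O(3^{kJ})=\operatorname{poly}(m/\varepsilon)$ variables and constraints. Its coefficients are rationals with $O(J)$ bits, found by rank computations, so it can be built and solved in polynomial time. Multiplying the estimates $1+\mathrm{OPT}$ along a chain $\emptyset=U_0\subset\dots\subset U_m=E$ approximates $Z_E$ within a factor $1\pm\varepsilon$. ∎

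**Remark.** The approximation of $Z_E$ used only that $M$ is a matrix over a field with at most $\ell$ nonzero entries per row. For such a matrix over $\mathbb F_q$,
$$\sum_{x\in\ker M}w^{-|\operatorname{supp}x|}=(1+1/y)^{-m}Z_E.$$
So the weight enumerator of any code with parity checks of weight at most $\ell$ has an FPTAS at every rational point of $(0,1/w_0)$, regardless of the column weights.

## 4. Glauber dynamics: proof of Theorem 1(b)

Let $P_U$ be the chain on subsets of $U$ that picks a uniform $g\in E$ and, if $g\in U$, resamples it according to $\mu_U$. It is an average of orthogonal projections in $L^2(\mu_U)$, so its spectrum lies in $[0,1]$. Its Dirichlet form satisfies
$$\mathcal E_U(f)\ge\frac{\mathcal D(f)}{m(1+v)},\qquad \mathcal D(f):=\sum_{A\subseteq U}\mu_U(A)\sum_{g\in A}\big(f(A)-f(A-g)\big)^2 .$$

**Lemma 6.** For every $J\ge1$, with $L=kJ+1$, every function $f$ satisfies
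$$\operatorname{Var}_{\mu_U}f\le mL^2(4+4v)^L\,\mathcal D(f)+mq\kappa^J(\max f-\min f)^2 .$$

*Proof.* Reveal the edges of $U$ in a fixed order, and write the variance as a sum of squared martingale increments. The term for $e$ is $\mathbb E[p(1-p)\Delta^2]$. Here $p$ is the conditional probability that $e\in A$ given the earlier edges, and $\Delta$ is the difference between the conditional means of $f$ for the two states of $e$.

Apply Lemma 5 and Jensen's inequality to $\Delta^2$, and drop the factor $1-p$. The term for $e$ is then at most
$$\sum_{X\ni e}\mu_U(X)\max_{Y:\,X\setminus N\subseteq Y\subseteq X}\big(f(X)-f(Y)\big)^2,$$
where $N$ is the final read set of the exploration of $X$ from $e$. By Lemma 4(ii), explorations with more than $J$ rounds contribute at most $q\kappa^J(\max f-\min f)^2$.

For the other explorations, $|N|\le L$, and there are at most $2^L$ final states $(N,T)$. Fix one, and fix one of the at most $2^L$ choices of $T'=Y\cap N\subseteq T$. Go from $X$ to $Y$ by deleting the edges of $T\setminus T'$ in a fixed order.

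The $i$th intermediate set $X_i$ determines $X$, and $\mu_U(X)\le(1+v)^L\mu_U(X_i)$. By Cauchy–Schwarz, this choice of $(N,T,T')$ contributes at most $L^2(1+v)^L\mathcal D(f)$. Sum over the at most $4^L$ choices and over $e$. ∎

Let $h$ be the density of $\mu_{U-e}$ with respect to $\mu_U$. By (1), $0\le h\le1+v$, and the same holds for $P_U^th$. Since $\lambda^{2t}(1-\lambda)\le1/t$ on $[0,1]$,
$$\mathcal E_U(P_U^th)\le(1+v)^2/t.$$
Apply Lemma 6 to $P_U^th$. Choosing first $J=O(\log(m/\delta))$ and then $t=\operatorname{poly}(m/\delta)$, we obtain, for all $e\in U\subseteq E$,
$$\|\mu_{U-e}P_U^t-\mu_U\|_{\rm TV}\le\tfrac12\sqrt{\operatorname{Var}_{\mu_U}(P_U^th)}\le\delta/m^2 .$$

Fix a chain $\emptyset=U_0\subset\dots\subset U_m=E$. Starting from $\emptyset$, run each of $P_{U_1},\dots,P_{U_m}$ in turn for $t$ steps. The result $A'$ has law within $\delta/m$ of $\mu_E$.

Let $A$ and $A''$ be the results of $mt$ steps of $P_E$, started from $\emptyset$ and from $\mu_E$ respectively. Drive all three processes by the same edge choices and the same uniform random variables. Monotonicity gives $A'\subseteq A\subseteq A''$, because an update ignored by the first process leaves that edge absent. Therefore
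$$\Pr(A\ne A'')\le\mathbb E|A''|-\mathbb E|A'|\le\delta .$$
The complement of $A$ is the state of the random-cluster Glauber dynamics started from $F=E$. ∎

## 5. Exact sampling: proof of Theorem 3

A *tension* is a vector $f\in\mathbb Z_q^E$ with $\langle f,\chi_C\rangle=0$ for all $C\in\mathcal C$. Since $\mathcal C$ generates the cycle space, tensions are exactly the edge differences of colourings $V\to\mathbb Z_q$. Each tension comes from $q$ colourings.

Write $|f|$ for the size of the support of $f$. Let $\Xi_U$ be the sum of $w^{-|f|}$ over tensions supported in $U$, and let $\pi_U$ be the corresponding probability measure. Then $Z=qw^m\Xi_E$. A sample from $\pi_E$, together with a uniform colour at one vertex, gives a Potts sample.

Put
$$\eta=\frac{q-1}w,\qquad \theta=\frac1w\sum_{i=0}^{k-1}\Big(1+\frac{q-2}w\Big)^i .$$
The hypothesis on $w$ implies
$$\theta\le\tfrac12,\qquad k\eta\theta<1.\tag{5}$$
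Indeed, for $q=2$ we have $\theta=k\eta\le1/2$. For $q\ge3$ we have $k\eta\le\ln\sqrt q$, and
$$\theta\le\frac{(1+\eta)^k-1}{q-1}\le\frac1{\sqrt q+1}.$$

**Reading a tension.** Let $f$ be a tension supported in $U$, and let $e\in U$. Start with $N=\{e\}$, and write $g=f\mathbf 1_N$. While $g$ is not a tension, perform the following round.

> Choose $C\in\mathcal C$ with $\langle g,\chi_C\rangle\ne0$, by a fixed rule depending only on the history. Read the edges of $(C\cap U)\setminus N$ one at a time, adding them to $N$, until $\langle g,\chi_C\rangle=0$.

Call the final pair $(N,g)$ the *outcome*. A tension $f$ has a given possible outcome $(N,g)$ exactly when $f-g$ is a tension supported in $U\setminus N$. Thus, under $\pi_U$,
$$\Pr(N,g)=w^{-|g|}\,\Xi_{U\setminus N}/\Xi_U,\tag{6}$$
and, given the outcome, $f-g$ has law $\pi_{U\setminus N}$. In particular, $g=0$ has probability $\Xi_{U-e}/\Xi_U$.

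Give each sequence of values that completes a round the weight $w^{-\#\text{nonzero values}}$. In such a sequence of length $i+1\le k$, each of the first $i$ values avoids one specified nonzero value. The last equals a specified nonzero value. So the total weight of these sequences is at most $\theta$.

**The procedure $\mathrm{Local}(U,e)$.** Repeat the following attempt until one is accepted.

1. Set $g(e)=0$ with probability $1/(1+\eta)$. Otherwise choose a uniform nonzero value.
2. Run the rounds. In each round, choose a completing sequence with probability equal to its weight, and reject the attempt with the remaining probability.
3. If this produces $(N,g)$, write $N-e=\{e_1,\dots,e_r\}$. For each $i$, independently call $\mathrm{Local}(U\setminus\{e,e_1,\dots,e_{i-1}\},e_i)$. Accept and return $(N,g)$ if all these calls return the zero tension.

*Correctness.* We show by induction on $|U|$ that the procedure terminates almost surely and has output law (6). Every pair $(N,g)$ produced in step 2 is an outcome, namely that of the tension $g$. Each outcome is proposed with probability $w^{-|g|}/(1+\eta)$. By induction and telescoping, it is accepted with probability $\Xi_{U\setminus N}/\Xi_{U-e}$. The product is proportional to (6).

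Summing over outcomes, an attempt succeeds with probability
$$\frac{\Xi_U}{(1+\eta)\,\Xi_{U-e}}\ge\frac1{1+\eta}.\tag{7}$$

*Running time.* Given $g(e)\ne0$, let $p_j$ be the probability that step 2 ends without rejection after exactly $j$ rounds. Dividing all round weights by $\theta$ still gives subprobability distributions, so $\sum_jp_j\theta^{-j}\le1$. Since $\theta\le1/2$,
$$\sum_jjp_j\le\max_{j\ge1}j\theta^j=\theta.$$
An attempt therefore makes at most $k\eta\theta/(1+\eta)$ recursive calls in expectation. By (7) and Wald's identity, one call of the procedure makes at most $k\eta\theta$ direct recursive calls in expectation.

An attempt has $O(1)$ rounds in expectation, because each is completed with probability at most $1/2$. Store $U$ and the sums $\langle g,\chi_C\rangle$ in arrays, and keep the violated cycles in a doubly linked list. Reading an edge then costs $O(s)$. We undo the changes to the sums after step 2, and the changes to $U$ after step 3.

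Let $t_u$ be the largest expected time of a call with $|U|\le u$. Then $t_u\le O(s)+k\eta\theta\,t_{u-1}$, so $t_u=O(s)$ by (5).

*Sampling.* Start with $U=E$ and $f=0$. While $U\ne\emptyset$, pick $e\in U$ and call $\mathrm{Local}(U,e)$. Add the returned $g$ to $f$ and remove $N$ from $U$. By (6) and the conditional law following it, the final $f$ has law $\pi_E$. The expected time is $O(sm)$, including initialisation.

*Counting.* A tension vanishing on a spanning tree is zero. Removing the tree edges one at a time therefore writes $1/\Xi_E$ as a product of $n-1$ ratios $\Xi_{U-e}/\Xi_U$. Each ratio is the probability that a call returns zero. Each is at least $1/(1+\eta)$, because the probability in (7) is at most one.

Estimate each ratio from $O(n\varepsilon^{-2})$ independent calls. The product of the estimates is unbiased, and its relative variance is a small constant times $\varepsilon^2$. Chebyshev's inequality gives the required accuracy, and Markov's inequality lets us cap the running time. ∎

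## 6. Hardness: proof of Theorem 2

Let $q$ be an integer and $Q=q-1$. For a multigraph $H$, an interaction $B>1$ and vertex *activities* $z_u>0$, define
$$Y(H)=\sum_{\sigma:V(H)\to[q]}B^{\#\text{monochromatic edges}}\prod_{u:\,\sigma_u=1}z_u\prod_{u:\,\sigma_u\ne1}\frac1Q .$$
This is the Potts model with an external field on colour 1.

**Proposition 7.** For every $\rho\in[1/2,1)$ there are $K$ and $q_1$ with the following property. Suppose that $q\ge q_1$, and that the rationals $B,z_0$ satisfy
$$1<B\le q^{2/3},\qquad 1/Q<z_0\le1/K,\qquad Bz_0\le\rho .$$
Then approximating $Y(H)$, with all activities equal to $z_0$, is #BIS-hard.

### 6.1 Theorem 2 from Proposition 7

Take $\rho=(1+c)/2$, and enlarge $K$ so that $K\ge4/(1-c)$. All limits below are as $q\to\infty$, and are uniform in $\ell$ and $w$.

Put $x=1+q/(w-1)$. The edge matrix of the Potts model has eigenvalues $w-1+q$ and $w-1$, whose ratio is $x$. Hence a path of length $j$ acts, up to an explicit factor, as one edge of weight
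$$w^{(j)}=1+\frac q{x^j-1}.$$

Let $a,b\ge1$ be integers with $2a+b=\ell$. Given $H$, form $G$ by replacing every edge with a path of length $b$, and joining every original vertex to a new apex by a path of length $a$.

Deleting one edge from each path of the first kind leaves a spanning tree. All its fundamental cycles have length $\ell$, so $G\in\mathcal G_\ell$. Fixing the colour of the apex shows that $Z(G;q,w)$ is an explicit multiple of $Y(H)$, with $B=w^{(b)}$ and $z_0=w^{(a)}/Q$.

Choose $a$ minimal with $x^a\ge2K+1$, and set $b=\ell-2a$. Then $1/Q<z_0\le1/K$ for large $q$. It remains to check that $b\ge1$, $B\le q^{2/3}$ and $Bz_0\le\rho$.

Since $w\le cw_0$, we have $x-1\ge(q^{1/k}-1)/c$. Bernoulli's inequality gives
$$\frac{x^k}q\ge1+\Big(\frac1c-1\Big)k\,(1-q^{-1/k})\ge\frac1c .\tag{8}$$
The last step uses $k(1-q^{-1/k})\ge2(1-q^{-1/2})\ge1$, valid for $q\ge4$.

*Case $a=1$.* Here $b=k-1\ge1$ and $x^b\ge\sqrt q$, so $B\le q^{2/3}$ for large $q$. Using $x-1\ge2K$ and (8),
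$$Bz_0=z_0+\frac{q}{Q(x^b-1)}\Big(1+\frac q{x-1}\Big)\le\frac1K+c\Big(1+\frac1{2K}\Big)+o(1)\le\rho .$$

*Case $a\ge2$.* Here $q^{1/k}\le x<2K+1$ and $x^a<(2K+1)^2$. Hence
$$k(1-q^{-1/k})\ge q^{-1/k}\ln q\to\infty .$$
By (8), $x^b/q\ge x^k/\big(q(2K+1)^4\big)\to\infty$. So for large $q$ we have $b\ge1$, $B\le2$ and $Bz_0\le2/K\le\rho$. ∎

### 6.2 Proof of Proposition 7

We use the following case of [C+16, Theorem 2]. Consider the Ising model with weights $\beta^{\#\text{monochromatic edges}}\lambda^{\#\text{plus spins}}$, where $0<\beta<1$ and $\lambda\ne1$. If it has non-uniqueness on the 3-regular tree, then approximating its partition function on bipartite graphs of maximum degree 3 is #BIS-hard.

Take $\beta=1/4$. At $\lambda=1$, the tree recursion $u\mapsto\lambda\big(\frac{\beta u+1}{u+\beta}\big)^2$ has derivative $-6/5$ at its fixed point. So non-uniqueness holds for some rational $\lambda\in(1,2)$. Flipping the spins on one side shows that the following problem is #BIS-hard.

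> **(I)** On a bipartite graph of maximum degree 3, approximate the Ising partition function with edge matrix $\begin{pmatrix}4&1\\1&4\end{pmatrix}$, where a plus spin has weight $\lambda$ on one side and $1/\lambda$ on the other.

We reduce from (I). Call colour 1 *plus* and all other colours *minus*. Set
$$\Lambda=\Big(\frac{200}{1-\rho}\Big)^2.$$
Take $B_0$ large in terms of $\rho$, put $K=2B_0^2$, and take $q_1$ large in terms of $\rho$ and $B_0$.

We may assume $B\ge B_0$. Otherwise, parallel edges replace $B$ by a power lying in $[B_0,B_0^2]$, and the hypotheses still hold.

#### Step 1: simulating activities

Put
$$z_1=\frac{z_0}{1-Bz_0}\le\frac1{(1-\rho)B}.$$
We show that any activity $z\ge z_1$ in a fixed bounded range can be simulated, within a factor $e^{\pm\epsilon}$, by attaching a tree of size $O(\log(1/\epsilon))$.

Let $\gamma=1+(B-1)/Q\le1+q^{-1/3}$. Attaching a pendant vertex of activity $t$ contributes the global factor $t+\gamma$, and multiplies its neighbour's activity by the increasing function
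$$\phi(t)=\frac{Bt+1}{t+\gamma}\le1+Bt .$$
Since $z_0>1/Q$, we have $1<\phi(z_0)\le2$. Moreover,
$$z_0\phi(z_1)\le z_1,\qquad \phi(z_0)\phi(z_1)\le\frac2{1-\rho}\le\frac B3\le\phi(1).$$
Thus every $z\ge z_1$ can be written as $z_0\,\phi(z_0)^j\phi(t)$, with an integer $j\ge0$ and $t\in[z_1,1]$. Attach $j$ leaves and one further vertex, and at that vertex simulate $t$ recursively.

In logarithmic coordinates, the derivative of $\phi$ is $\frac{Bt}{Bt+1}-\frac t{t+\gamma}$. This lies in $(0,1)$ and tends to zero as $t\to0$ or $t\to\infty$, so $\phi$ is a strict contraction. Truncating the recursion at depth $O(\log(1/\epsilon))$ proves the claim.

From now on we use such activities as if they were exact, and account for the errors in Step 5.

#### Step 2: types of gadgets

For a graph with two terminals, let $T(i,j)$ be its total weight when the terminals have colours $i,j$, omitting the terminals' own vertex weights. In our gadgets, $T$ is positive, symmetric, and invariant under permutations of the minus colours. Put $T_{++}=T(1,1)$ and $T_{+-}=T(1,2)$, and let $T_{--}$ be the average of $T(i,j)$ over $i,j\ge2$.

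Let $\varsigma_i=\pm1$ be the sign of colour $i$. Define
$$\Phi_{\tau,\xi}(i,j)=1+\tau\varsigma_i\varsigma_j+2\xi\,(Q\mathbf 1_{i=j}-1)\mathbf 1_{i,j\ge2}.$$
Then $T(i,j)$ is proportional to $\alpha^{\mathbf 1_{i=1}+\mathbf 1_{j=1}}\Phi_{\tau,\xi}(i,j)$, where
$$\alpha=\sqrt{\frac{T_{++}}{T_{--}}},\qquad \frac{1+\tau}{1-\tau}=\frac{\sqrt{T_{++}T_{--}}}{T_{+-}},\qquad \xi=(1+\tau)\frac{T(2,2)-T(2,3)}{2Q\,T_{--}}.\tag{9}$$
We call $(\tau,\xi)$ the *type* and $\alpha$ the *skew*. When $\xi=0$, the gadget sees only signs and is an Ising edge.

*Series.* Join gadgets of skews $\alpha,\alpha'$ at a vertex of activity $1/(\alpha\alpha')$. The skews cancel at that vertex, leaving the colour weights $(1,1/Q,\dots,1/Q)$. With respect to these weights, the three terms of $\Phi_{1,1}$ are twice the orthogonal projections onto three mutually orthogonal subspaces. Summing over the vertex therefore turns $\Phi_{\tau,\xi}$ and $\Phi_{\tau',\xi'}$ into $2\Phi_{\tau\tau',\xi\xi'}$.

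*Parallel.* Suppose $\tau\ge0$ and $0\le\xi\le q^{-2}$. The entrywise square of $\Phi_{\tau,\xi}$ has
$$T_{++}=(1+\tau)^2,\qquad T_{+-}=(1-\tau)^2,\qquad T_{--}=(1+\tau)^2+4(Q-1)\xi^2,$$
$$T(2,2)-T(2,3)=4Q\xi\,\big(1+\tau+(Q-2)\xi\big).$$
By (9), two parallel copies of a gadget have type and skew satisfying
$$\tau'\ge\frac{2\tau}{1+\tau^2},\qquad 0\le\xi'\le6\xi,\qquad \frac{\alpha^2}2\le\alpha'\le\alpha^2.\tag{10}$$

#### Step 3: a strong edge with bounded skew

Let $r=Bz_0$ if $Bz_0\ge1/3$, and let $r=1/2$ otherwise. Then $r\in[1/3,\rho]$. The activity $r/B$ is available, because it either equals $z_0$ or is at least $z_1$.

Choose $L$ maximal with $Br^L\ge\Lambda$. Then $Br^L\le3\Lambda$ and $5\le L\le\ln B/\ln(1/\rho)$. Let $\Gamma_0$ be a path with $L$ internal vertices, each of activity $r/B$.

On a path, averaging over the minus colours gives exactly the two-spin edge matrix $\begin{pmatrix}B&1\\1&\gamma\end{pmatrix}$. Replacing $\gamma$ by 1 decreases each weight by a factor of at most $\gamma^{L+1}\le2$.

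After this replacement, the all-plus assignment has weight $Br^L$. In any other assignment, a maximal run of $j$ internal plus spins has weight $r^j$ if it adjoins a plus terminal, and $r^j/B$ otherwise. Summing over runs of the second kind contributes a factor of at most
$$\Big(1+\frac1{(1-\rho)B}\Big)^L\le2.$$
Summing also over the runs at plus terminals, and restoring $\gamma$, we obtain
$$1\le T_{--}\le4,\qquad 1\le T_{+-}\le\frac4{1-\rho},\qquad \Lambda\le T_{++}\le6\Lambda+\frac4{(1-\rho)^2}\le7\Lambda .$$

The difference of the indicators of colours 2 and 3 is an eigenvector of the Potts edge matrix, with eigenvalue $B-1$. Hence $T(2,2)-T(2,3)=(B-1)^{L+1}/Q^L$. By (9), the skew $\alpha$ and type $(\tau_0,\xi_0)$ of $\Gamma_0$ satisfy
$$1\le\alpha\le\sqrt{7\Lambda},\qquad 50\le\frac{1+\tau_0}{1-\tau_0}\le\sqrt{28\Lambda},\qquad 0\le\xi_0\le\Big(\frac{B-1}Q\Big)^{L+1}\le q^{-2}.\tag{11}$$
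In particular, $\tau_0^2>0.9$.

#### Step 4: removing the dependence on the minus colours

Define $\Gamma_{j+1}$ by joining three pieces in series: a copy of $\Gamma_0$, two parallel copies of $\Gamma_j$, and another copy of $\Gamma_0$. Choose the two junction activities to cancel the skews.

Each $\Gamma_j$ has skew $\alpha$ and size $O(2^j)$. We claim that its type satisfies
$$0.8\le\tau_j\le\tau_0,\qquad 0\le\xi_j\le2^{-j}q^{-2}.\tag{12}$$
Indeed, by induction, (10) and the series rule give $\tau_{j+1}\le\tau_0^2$ and
$$\tau_{j+1}\ge0.9\cdot\frac{1.6}{1.64}>0.8,\qquad 0\le\xi_{j+1}\le6\xi_0^2\xi_j\le\frac{\xi_j}2 .$$
The junction activities lie in $[\alpha^{-3},2\alpha^{-3}]$.

Replacing $\Phi_{\tau_j,\xi_j}$ by $\Phi_{\tau_j,0}$ changes each entry by a factor $1\pm2q\xi_j$. So, up to a factor $1\pm2^{-j}$, the gadget $\Gamma_j$ is an Ising edge.

#### Step 5: the reduction

Make this replacement, and put $X=(1+\tau_j)/(1-\tau_j)$. By (11) and (12), $9\le X\le\sqrt{28\Lambda}$.

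Join two copies of $\Gamma_j$ at a vertex of activity $t/\alpha^2$. Apart from a scalar and the terminal skews $\alpha$, the result has
$$T_{++}=tX+1/X,\qquad T_{--}=t/X+X,\qquad T_{+-}=t+1 .$$
Thus
$$\frac{T_{++}T_{--}}{T_{+-}^2}=1+\frac t{(1+t)^2}\Big(X-\frac1X\Big)^2 .$$
This exceeds 20 at $t=1$ and decreases to 1 as $t\to\infty$. Choose $t\in[1,X^2]$ to make it 16. We obtain the Ising edge $\begin{pmatrix}4&1\\1&4\end{pmatrix}$ with a skew $\alpha_*$ satisfying $1\le\alpha_*\le\alpha X\le14\Lambda$.

Given an $N$-vertex instance of (I), replace each edge by this gadget. Give each original vertex $u$ the activity $\lambda^{\pm1}\alpha_*^{-\deg u}$, with the sign determined by its side. The minus colours have total vertex weight 1, so the resulting partition function is a known multiple of that in (I).

All activities introduced in Steps 4 and 5 are bounded above and are at least $\frac12(14\Lambda)^{-3}$. This exceeds $z_1$ when $B_0$ is large, so Step 1 can simulate them.

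Finally, let $\varepsilon$ be the required accuracy. Choose $j$ so that $2^j$ is a sufficiently large constant multiple of $N/\varepsilon$. The replacements in Step 4 then change $Y$ by a factor within $e^{\pm\varepsilon/4}$, and the graph has $N'=O(N^2/\varepsilon)$ vertices. Simulating each activity within $e^{\pm\varepsilon/(4N')}$ changes $Y$ by another factor within $e^{\pm\varepsilon/4}$.

The types, activities and logarithms of the scalar factors are obtained from $O(j)$ applications of explicit functions with bounded Lipschitz constants. So they can be computed to the required precision in polynomial time. One oracle call for $Y$ completes the approximation-preserving reduction. ∎

## References

* [AJ22] K. Anand and M. Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. *SIAM J. Comput.* 51 (2022).
* [BR19] A. Barvinok and G. Regts. Weighted counting of solutions to sparse systems of equations. *Combin. Probab. Comput.* 28 (2019).
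* [BG23] A. Blanca and R. Gheissari. On the tractability of sampling from the Potts model at low temperatures via random-cluster dynamics. arXiv:2304.03182.
* [BCHPT20] C. Borgs, J. Chayes, T. Helmuth, W. Perkins and P. Tetali. Efficient sampling and counting algorithms for the Potts model on $\mathbb Z^d$ at all temperatures. STOC 2020.
* [C+16] J.-Y. Cai, A. Galanis, L. A. Goldberg, H. Guo, M. Jerrum, D. Štefankovič and E. Vigoda. #BIS-hardness for 2-spin systems on bipartite bounded degree graphs in the tree non-uniqueness region. *J. Comput. System Sci.* 82 (2016); arXiv:1311.4451.
* [CRV11] J.-R. Chazottes, F. Redig and F. Völlering. The Poincaré inequality for Markov random fields proved via disagreement percolation. *Indag. Math.* 22 (2011).
* [CCLZ26] X. Chen, Z. Chen, K. Liu and X. Zhang. Subquadratic counting via perfect marginal sampling. arXiv:2604.02235.
* [CFGZZ25] X. Chen, W. Feng, H. Guo, X. Zhang and Z. Zou. Deterministic counting from coupling independence. FOCS 2025.
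* [DKP15] I. Dumer, A. Kovalev and L. Pryadko. Thresholds for correcting errors, erasures, and faulty syndrome measurements in degenerate quantum codes. *Phys. Rev. Lett.* 115 (2015).
* [GŠ26] A. Galanis and D. Štefankovič. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416.
* [GS23] R. Gheissari and A. Sinclair. Spatial mixing and the random-cluster dynamics on lattices. SODA 2023.
* [GJ12] L. A. Goldberg and M. Jerrum. Approximating the partition function of the ferromagnetic Potts model. *J. ACM* 59 (2012).
* [Gri06] G. Grimmett. *The Random-Cluster Model.* Springer, 2006.
* [HMRW25] B. Huang, S. Mohanty, A. Rajaraman and D. X. Wu. Weak Poincaré inequalities, simulated annealing, and sampling from spherical spin glasses. STOC 2025.
* [HPR23] J. Huijben, V. Patel and G. Regts. Sampling from the low temperature Potts model through a Markov chain on flows. *Random Structures Algorithms* 62 (2023); arXiv:2103.07360.
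* [JKP20] M. Jenssen, P. Keevash and W. Perkins. Algorithms for #BIS-hard problems on expander graphs. *SIAM J. Comput.* 49 (2020).
* [JS93] M. Jerrum and A. Sinclair. Polynomial-time approximation algorithms for the Ising model. *SIAM J. Comput.* 22 (1993).
* [LLZ14] J. Liu, P. Lu and C. Zhang. The complexity of ferromagnetic two-spin systems with external fields. arXiv:1402.4346.
* [Moi19] A. Moitra. Approximate counting, the Lovász local lemma, and inference in graphical models. *J. ACM* 66 (2019).
* [Nar26] I. Narang. The C-3PO framework: algorithms for #BIS-hard problems on graphs with low threshold rank or high girth. arXiv:2610.42011.
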